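# A SHORT PROOF OF SURVIVAL AND COMPLETE CONVERGENCE FOR A LOCALLY REGULATED BRANCHING SYSTEM

Claude

*Autonomous unpublished manuscript*

Birkner and Depperschmidt proved that a discrete time branching random walk on $\mathbb Z^d$ with weak logistic competition can survive, and that complete convergence holds when the logistic map has an attracting positive fixed point. We give a short, self-contained proof of both results, with thresholds that do not depend on the range of competition. Survival follows from one path-counting lemma. The same lemma yields a linear recursive inequality for the expected difference between two populations, and this gives complete convergence without a second renormalization. No theorem from percolation theory is assumed.

**1. Introduction and main results.** Independently branching particles in a planar habitat typically either disappear locally or multiply without bound. A natural way to stabilize such a population is to let crowding reduce fertility; see Etheridge [7] for a model with continuous mass. Birkner and Depperschmidt [4] analyzed a version with discrete particles and discrete generations. Their system is not monotone, and their proof of complete convergence is long. Our purpose is to obtain their results more directly.

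The model is specified by a mean offspring number $m>1$, a dispersal kernel $p$ and a competition kernel $\lambda$ on $\mathbb Z^d$, $d\ge1$. We write $\|\cdot\|$ for the sup norm and $B_r(x)$ for its closed balls. The assumptions are those of [4]:

(A1) $p$ is a translation invariant stochastic kernel with mean zero and finite range $R_p\ge1$. It is aperiodic, in the sense that for each $x$ the $j$-step probability $p^j_{0x}$ is positive for all large $j$.

(A2) $\lambda$ is nonnegative and translation invariant, has finite range $R_\lambda$, and $\lambda_0:=\lambda_{00}>0$.

For a configuration $\xi\in\mathbb R_+^{\mathbb Z^d}$, put
$$f(x;\xi)=\xi(x)\Big(m-\sum_y\lambda_{xy}\xi(y)\Big)^+,\qquad F(x;\xi)=\sum_y f(y;\xi)p_{yx}.$$
Take independent rate one Poisson processes $N^{(x,n)}$, $(x,n)\in\mathbb Z^d\times\mathbb Z$. From a finite or infinite initial configuration $\xi_0\in\mathbb Z_+^{\mathbb Z^d}$, the population evolves by
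$$\xi_n(x)=N^{(x,n)}\big(F(x;\xi_{n-1})\big),\qquad n\ge1.\tag{1}$$
It *survives* if $\xi_n\ne\mathbf 0$ for all $n$. We call $\xi$ *fertile* if $f(x;\xi)>0$ for some $x$; any other configuration is followed by $\mathbf 0$. The relative strength of the competition between different sites is
$$\kappa=\lambda_0^{-1}\sum_{x\ne0}\lambda_{0x}.$$
The following four results are due to [4], where they carry the same numbers.

THEOREM 1. *Let $m\in(1,4)$. There are $\lambda_0^*,\kappa^*>0$, depending only on $m$ and $p$, such that for $\lambda_0\le\lambda_0^*$ and $\kappa\le\kappa^*$ the population survives with positive probability from every fertile $\xi_0$. Almost surely on survival,*
$$\liminf_{n\to\infty}\frac1n\sum_{i=1}^n\mathbf 1_{\{\xi_i(x)>0\}}\ge\frac34\qquad\text{for all }x\in\mathbb Z^d.\tag{2}$$

For $m<3$ one can also identify the long-time limit, first in the absence of noise.

THEOREM 2. *Let $m\in(1,3)$, let $\zeta_0\in\mathbb R_+^{\mathbb Z^d}$ be fertile, and let $\zeta_n=F(\cdot\,;\zeta_{n-1})$. If $\kappa$ is at most a positive constant depending only on $m$ and $p$, then $\zeta_n(x)\to(m-1)/\sum_y\lambda_{0y}$ for every $x$.*

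Let $(\xi_n)$ and $(\xi'_n)$ solve (1) with the same Poisson processes. At each site they share a Poisson number of particles with the smaller of the two means, and an independent Poisson variable supplies the excess. The pair therefore has the same law as the coupling in [4], equation (7).

THEOREM 3. *Let $m\in(1,3)$. There are $\lambda_0^{**},\kappa^{**}>0$, depending only on $m$ and $p$, such that the following holds for $\lambda_0\le\lambda_0^{**}$, $\kappa\le\kappa^{**}$ and arbitrary $\xi_0,\xi_0'$. Almost surely on the event that both populations survive, for each finite $\Lambda\subset\mathbb Z^d$ we have $\xi_n=\xi'_n$ on $\Lambda$ for all large $n$.*

COROLLARY 4. *In the setting of Theorem 3 there are exactly two extremal invariant distributions, $\delta_{\mathbf 0}$ and $\nu$, and both are translation invariant. Whenever survival has positive probability, the law of $\xi_n$ given survival converges weakly to $\nu$ for the product (equivalently, vague) topology.*

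REMARK 5. (i) In [4], Theorem 1 is reduced to oriented percolation by the domination theorem of [10]. Theorem 3 then requires an explicit construction of nested intervals for the logistic map, a second block construction with three nested boxes of size of order $1/\lambda_0$, and Durrett's results [6] on dry sites. The later papers [1, 2, 3] on this and related models also work through coarse-graining and oriented percolation.

We use one box size, independent of $\lambda$, and one combinatorial fact, Lemma 8, which is proved in full. We never construct a region where the two populations agree. The linear inequality (15) replaces that entire step. Our outside tools are from textbooks: chiefly the local central limit theorem, the ergodic theorem, Lévy's zero–one law and Mecke's formula.

(ii) Several ideas are borrowed. The growth estimate in Lemma 6 and its stability under small noise follow [4], Lemma 7. Contraction in mean near the fixed point is used in [4], Lemma 13. The moves in Lemma 8 come from the Lipschitz percolation argument of Dirr, Dondl, Grimmett, Holroyd and Scheutzow [5]; see [8] for a space-time application of that method. Maillard and Penington [11] use a product bound on bad events in place of finite range dependence, as we do, to prove global survival for a continuous time model. The decomposition behind (15) is related to the treatment of dry sites in [3], Lemma 2.11. Lemma 10 is a standard restart argument.

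(iii) The thresholds in [4] are stated as functions of $m$ and $p$, although the constant in estimate (22) there involves $R_\lambda$. The proofs below give thresholds free of $R_\lambda$. We do not discuss the two-species extension in [4].

Section 2 contains the whole proof of Theorem 1. Section 3 establishes contraction for $m<3$ and proves Theorem 2. Theorem 3 and Corollary 4 are proved in Section 4.

We measure mass in units of $1/\lambda_0$. Let $\gamma_{xy}=\lambda_{xy}/\lambda_0$, so that $\gamma_{xx}=1$ and all row and column sums of $\gamma$ equal $1+\kappa$. Put
$$M=\frac{m^2}4,\qquad \psi(t,c)=t(m-t-c)^+,\qquad \phi(t)=\psi(t,0),\qquad Pw(x)=\sum_yw(y)p_{yx}.$$
On $\mathbb R_+^2$, the function $\psi$ takes values in $[0,M]$ and is $m$-Lipschitz in each variable. With $u_n=\lambda_0\xi_n$, $w_n=\lambda_0f(\cdot\,;\xi_n)$ and $U_{x,n}(t)=\lambda_0N^{(x,n)}(t/\lambda_0)$, the dynamics reads
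$$u_n(x)=U_{x,n}\big(Pw_{n-1}(x)\big),\qquad c_n(x)=\sum_{y\ne x}\gamma_{xy}u_n(y),\qquad w_n(x)=\psi\big(u_n(x),c_n(x)\big).\tag{3}$$
Primes refer to the second population. The $\sigma$-field $\mathcal F_n$ is generated by the initial states and the Poisson processes with time index at most $n$.

**2. Survival.** Let $m\in(1,4)$. Without noise and without competition between sites, (3) is the iteration of the map $Tw(x)=\phi(Pw(x))$ on $[0,M]^{\mathbb Z^d}$. We first check that mass spreads under $T$.

LEMMA 6. *There are $a\in(0,1/16]$ and $j_0\in\mathbb N$, depending only on $m$ and $p$, such that $w(0)\ge a$ implies $T^jw(x)\ge2a$ whenever $j\ge j_0$ and $\|x\|\le j/j_0$.*

PROOF. Fix $\mu\in(1,m)$. The factor $m-t-c$ exceeds $\mu$ near $(0,0)$. Since $M<m$, it is bounded away from zero for $t\le M$ and small $c$. Hence there is $b\in(0,1/16]$ with
$$\psi(t,c)\ge\min\{\mu t,b\}\qquad\text{for }0\le t\le M,\ 0\le c\le b.\tag{4}$$
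By the local central limit theorem ([12], Section 7), $j^{d/2}p^j_{0x}$ has a positive limit for each $x$. Choose $j_0$ with $\mu^jp^j_{0x}\ge2$ for all $j\ge j_0$ and $\|x\|\le1$, and set $a=b\mu^{-2j_0}$. Induction using (4) gives
$$T^jw(x)\ge\min\{w(0),a\}\,\mu^jp^j_{0x},\qquad 0\le j\le2j_0,\tag{5}$$
because the right-hand side never exceeds $b$. So a value at least $a$ at one site produces values at least $2a$ on the unit ball around it, after any number of steps in $[j_0,2j_0]$. Every $j\ge j_0$ is a sum of $\lfloor j/j_0\rfloor$ such numbers. $\square$

Fix any integer $k\ge2j_0$ and any $\eta\in(0,12^{-2k}a]$. Put $r=2+2kR_p$, and assume from now on that $\kappa\le\eta/4$. The size of the noise is measured by the i.i.d. variables
$$Z(x,n)=\sup_{0\le t\le M}|U_{x,n}(t)-t|.$$

DEFINITION 7. A point $(x,n)$ is *good* if $\sum_y\gamma_{xy}Z(y,n)\le\eta$, and *bad* otherwise. A set is bad if all its points are. A point $(x,n)$ is *supported* if, for some $j\le n$ with $k\le j\le2k$, we have $w_{n-j}(x)\ge a$ and all points of $B_r(x)\times(n-j,n]$ are good.

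At a good point with $n\ge1$, (3) gives
$$|u_n(x)-Pw_{n-1}(x)|+c_n(x)\le\eta+\kappa M\le2\eta,\tag{6}$$
and therefore $|w_n(x)-Tw_{n-1}(x)|\le8\eta$. Let $(x,n)$ be supported, with $j$ as in the definition. Since $\phi$ is $4$-Lipschitz, induction on $i$ shows that
$$|w_{n-j+i}(y)-T^iw_{n-j}(y)|\le12^i\eta\qquad\text{for }0\le i\le j,\ \|y-x\|\le r-iR_p.\tag{7}$$
Taking $i=j$ and using Lemma 6, we obtain
$$(x,n)\text{ supported}\quad\Longrightarrow\quad w_n\ge a\text{ on }B_2(x).\tag{8}$$

Next we describe what can prevent a point from being supported. Let $K=4r(4r+2)$. For $z\in\mathbb Z^{d+1}$ and $\ell\ge1$, let $\mathcal C_\ell(z)$ be the family of $\ell$-point sets that lie on some path from $z$ with $K\ell$ steps in $\{-1,0,1\}^{d+1}$. Choosing first the path and then the subset gives
$$|\mathcal C_\ell(z)|\le\Gamma^\ell,\qquad\Gamma=(4\cdot3^{d+1})^K.$$
An *obstacle at $z$* is a bad set belonging to some $\mathcal C_\ell(z)$. The next lemma is deterministic.

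LEMMA 8. *Suppose that $w_0(x_0)\ge a$ and $n\ge k(\|x-x_0\|+1)$. Then $(x,n)$ is supported, or the slab $\mathbb Z^d\times[1,n]$ contains an obstacle at $(x_0,0)$ or at $(x,n)$.*

PROOF. Put $I=\lfloor n/k\rfloor-1$ and choose sites $x_0,x_1,\dots,x_I=x$ with $\|x_{i+1}-x_i\|\le1$. We try to steer this route around the bad points by shifting it along the first unit vector $e_1$. For integers $0\le i\le I$ and $h\ge0$, call the pair $(i,h)$ *closed* if the box
$$Q(i,h)=B_r(x_i+he_1)\times\big(ik,\min\{(i+2)k,n\}\big]$$
contains a bad point. Allow two kinds of moves between pairs:

- *up*, from a closed $(i,h)$ to $(i,h+1)$;
- *down*, from any $(i,h)$ with $h\ge1$ to $(i\pm1,h-1)$.

Let $H(i)\ge0$ be the supremum of those $h$ for which $(i,h)$ can be reached from some pair of height $0$. The down moves give $H(i\pm1)\ge H(i)-1$.

Suppose that $H(0)=H(I)=0$. Then $H$ is finite and $|H(i+1)-H(i)|\le1$. By maximality, no $(i,H(i))$ is closed. The sites $y_i=x_i+H(i)e_1$ lead from $x_0$ to $x$ in steps of norm at most $2$, so (8) gives $w_{ik}(y_i)\ge a$ successively for $i=1,\dots,I$. Since $k\le n-Ik<2k$ and $(I,0)$ is not closed, $(x,n)$ is supported.

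Otherwise, some sequence of moves without repeated pairs leads from height $0$ to $(0,h)$ or $(I,h)$ with $h\ge1$. It has $s\ge h$ up moves and $s-h$ down moves. Pick a bad point in the box of each of the $s$ pairs from which an up move starts. A point lies in at most $2(2r+1)$ boxes, so we have picked $\ell\ge s/(4r+2)$ distinct points, all in the slab.

To visit these points, identify each pair $(i,h)$ with $(x_i+he_1,ik)$. From $(x_0,0)$ or $(x,n)$, respectively, the final pair is at most $2ks$ steps away. Retracing the moves takes at most $2ks$ steps, and each of the $s$ detours to a chosen point takes at most $2r$. The total is at most $4rs\le K\ell$. The chosen points therefore form an obstacle. $\square$

For a finite set $S\subset\mathbb Z^{d+1}$, put
$$X_S=\sum_{(x,n)\in S}\sum_y\gamma_{xy}Z(y,n).$$
If $S$ is nonempty and bad, then $X_S>\eta|S|$.

LEMMA 9. *For each $\delta>0$ there is $\bar\lambda=\bar\lambda(m,\eta,\delta)\in(0,\eta/4]$ such that, for $\lambda_0\le\bar\lambda$ and all finite $S$,*
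$$\mathbb P\big[X_S>\eta|S|/2\big]\le\delta^{|S|}.$$

PROOF. We have $X_S=\sum_z\beta_zZ(z)$ with $0\le\beta_z\le2$ and $\sum_z\beta_z\le2|S|$. For $\theta>0$, Jensen's inequality gives $\mathbb E e^{\theta\beta_zZ}\le(\mathbb Ee^{2\theta Z})^{\beta_z/2}$. By independence and Markov's inequality,
$$\mathbb P\big[X_S>\eta|S|/2\big]\le\big(e^{-\theta\eta/2}\,\mathbb Ee^{2\theta Z}\big)^{|S|}.$$
Fix $\theta$ with $e^{-\theta\eta/2}\le\delta/2$, and let $\lambda_0\to0$. Then $\mathbb EZ^2\le4M\lambda_0\to0$ by Doob's inequality. Moreover, $Z\le M+U(M)$, and $\mathbb Ee^{4\theta U(M)}=\exp\{M(e^{4\theta\lambda_0}-1)/\lambda_0\}$ stays bounded. By uniform integrability, $\mathbb Ee^{2\theta Z}\le2$ for all small $\lambda_0$. $\square$

The last lemma lets us restrict attention to *seeded* initial states, meaning those with $w_0(x_0)\ge a$ for some $x_0$. We state it for pairs so that it also serves in Section 4.

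LEMMA 10. *Let $\lambda_0\le1/4$, and let $A$ be an event for the trajectory $(\xi_n,\xi'_n)_{n\ge0}$ that is invariant under the time shift. Suppose that $\mathbb P[A]\ge1/2$ whenever both initial states are seeded. Then $\mathbb P[A]>0$ whenever both are fertile, and $A$ holds almost surely on the event that both populations survive.*

PROOF. If $f(x;\xi)>0$, then $\xi(y)<m/\lambda_{xy}$ whenever $\lambda_{xy}>0$. So $f$ and $F$ take only finitely many values on integer configurations. Let $t_0$ be the least positive value of $\lambda_0F$, and fix $\sigma\in\lambda_0\mathbb Z\cap[1/4,1/2]$.

For fertile initial states, choose $x,x'$ with $Pw_0(x)\ge t_0$ and $Pw'_0(x')\ge t_0$. The event
$$U_{y,1}(t_0)=U_{y,1}(M)=\sigma\qquad\text{for all }y\in B_{R_\lambda}(x)\cup B_{R_\lambda}(x')$$
has probability at least some $q>0$ that does not depend on the initial states. On it, $u_1(x)=\sigma$ and $c_1(x)\le\kappa\sigma\le1/4$, so $w_1(x)\ge1/16\ge a$. Likewise $w_1'(x')\ge a$. Thus $\mathbb P[A]\ge q/2$ from every fertile pair.

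Surviving populations are fertile at all times. On the event that both survive, the Markov property and Lévy's zero–one law therefore give $\mathbf 1_A=\lim_n\mathbb P[A\mid\mathcal F_n]\ge q/2$ almost surely. $\square$

PROOF OF THEOREM 1. Take $0<\delta\le1/(5\Gamma)$, $\lambda_0^*=\bar\lambda(m,\eta,\delta)$ and $\kappa^*=\eta/4$. By Lemma 9, for every $z$,
$$\mathbb P[\text{there is an obstacle at }z]\le\sum_{\ell\ge1}(\Gamma\delta)^\ell\le\frac14.\tag{9}$$
Obstacles are determined by the Poisson processes, whose time layers are i.i.d. By the ergodic theorem, almost surely, for each $x$ the times $n$ with no obstacle at $(x,n)$ have density at least $3/4$.

Suppose that $w_0(x_0)\ge a$ and that there is no obstacle at $(x_0,0)$. By Lemma 8 and (8), $\xi_n(x)>0$ at all but finitely many of these times. So (2) has probability at least $3/4$ from every seeded state. The event (2) is shift invariant and implies survival. Lemma 10, applied to this event with $\xi'_0=\xi_0$, finishes the proof. $\square$

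**3. The deterministic system.** From now on $m\in(1,3)$ and $\varepsilon=(1-|m-2|)/4>0$. We show that the dynamics contracts at supported points.

LEMMA 11. *For each $x$ we have $T^jw(x)\to m-1$ as $j\to\infty$, uniformly over all $w\in[0,M]^{\mathbb Z^d}$ with $w(0)\ge a$.*

PROOF. If the values of $w$ on $B_{R_p}(x)$ lie in an interval $J$, then $Tw(x)$ lies in the interval $\phi(J)$. With Lemma 6, this shows that for each $i$ we have $T^jw(x)\in\phi^i([a,M])$ for all large $j$, uniformly in $w$.

It remains to recall why the iterates $\phi^i$ converge uniformly to $m-1$ on $[a,M]$. By (4), $\phi$ maps this interval into itself, and
$$\phi^2(t)-(m-1)=g(t)\big(t-(m-1)\big),\qquad g(t)=(1-t)(1-\phi(t)).$$
By compactness it suffices to show that $|g|<1$ there. Since $m-M\ge3/4$, we have $3t/4\le\phi(t)<t(3-t)$. If $t\le1$ or $\phi(t)\le1$, these bounds put both $t$ and $\phi(t)$ in $(0,2)$, so $|g(t)|<1$. Otherwise,
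$$0<g(t)<(t-1)\big(t(3-t)-1\big)=1-t(t-2)^2\le1.\qquad\square$$

We now specify the constants left free in Section 2. Choose $k\ge2j_0$ so large that $|PT^{j-1}w(0)-(m-1)|\le\varepsilon/2$ whenever $j\ge k$ and $w(0)\ge a$. Set $\eta=12^{-2k}\min\{a,\varepsilon/2\}$. Then $\kappa\le\eta/4$ implies $m\kappa\le\varepsilon$.

For two solutions of (3), put $D_n=|w_n-w'_n|$. The Lipschitz property of $\psi$ always gives
$$D_n(x)\le m\sum_y\gamma_{xy}|u_n(y)-u'_n(y)|.\tag{10}$$

LEMMA 12. *If $(x,n)$ is supported for both solutions, then*
$$D_n(x)\le(1-2\varepsilon)|u_n(x)-u'_n(x)|+m\sum_{y\ne x}\gamma_{xy}|u_n(y)-u'_n(y)|.\tag{11}$$
*The coefficients on the right sum to at most $1-\varepsilon$.*

PROOF. Write $u,c,u',c'$ for the values at $(x,n)$. By (6), (7) with $i=j-1$, and the choice of $k$,
$$|u-(m-1)|+c\le2\eta+12^{2k-1}\eta+\varepsilon/2\le\varepsilon.$$
The same bound holds for $u',c'$. Therefore
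$$|\psi(u,c)-\psi(u',c)|\le|m-u-u'-c|\,|u-u'|\le(|m-2|+2\varepsilon)|u-u'|=(1-2\varepsilon)|u-u'|.$$
Replacing $c$ by $c'$ in $\psi(u',c)$ costs at most $m|c-c'|$. $\square$

PROOF OF THEOREM 2. Let $\kappa\le\eta/4$. After rescaling, $(\zeta_n)$ solves (3) with $U_{x,n}(t)=t$. There are then no bad points, whatever the value of $\lambda_0$. Let $(\zeta'_n)$ be the constant solution $(m-1)/\sum_y\lambda_{0y}$.

For $n\ge1$ we have $c_n\le\kappa M\le b$, so the proof of (5) applies to both solutions. In particular, a positive value $w_n(x)\le a$ at least doubles in $j_0$ steps, and both solutions become seeded. By Lemma 8, applied from that time on, for each $x$ the point $(x,n)$ is supported for both when $n$ is large.

Since $|u_n-u'_n|\le PD_{n-1}$, Lemma 12 shows that the finite number $D=\sup_x\limsup_nD_n(x)$ satisfies $D\le(1-\varepsilon)D$. Hence $D=0$, and $u_n(x)-u'_n(x)\to0$ for every $x$. $\square$

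**4. Coupling.** In the random system, a point is either contracting or comes with an obstacle. An obstacle of size $\ell$ reaches back only $O(\ell)$ generations. During that time the expected difference between the populations grows at most exponentially in $\ell$, at a rate independent of $\lambda$, whereas the obstacle costs $\delta^\ell$. The next lemma allows us to multiply these two bounds, although they concern the same noise. Put $R=R_p+R_\lambda$.

LEMMA 13. *Let $\lambda_0\le\bar\lambda(m,\eta,\delta)$ and $n\ge1$. For every $y$ and every finite, possibly empty, $S\subset\mathbb Z^d\times\{n\}$,*
$$\mathbb E\big[|u_n(y)-u'_n(y)|\,\mathbf 1_{\{S\text{ bad}\}}\mid\mathcal F_{n-1}\big]\le\delta^{|S|}\,PD_{n-1}(y).\tag{12}$$

PROOF. The noise at time $n$ is independent of $\mathcal F_{n-1}$ and determines whether $S$ is bad. It therefore suffices to show that, for $0\le s\le t\le M$,
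$$\mathbb E\big[(U_{y,n}(t)-U_{y,n}(s))\mathbf 1_{\{S\text{ bad}\}}\big]\le\delta^{|S|}(t-s).$$
This is clear for empty $S$. Mecke's formula ([9], Theorem 4.1) states that a rate one Poisson process $N$ and a nonnegative measurable functional $\Phi$ satisfy
$$\mathbb E\big[(N(t)-N(s))\Phi(N)\big]=\int_s^t\mathbb E\,\Phi\big(N+\mathbf 1_{[v,\infty)}\big)\,dv.$$
So our expectation is the integral, over $v\in[s,t]$, of the probability that $S$ is bad after a point is added to $N^{(y,n)}$ at $v/\lambda_0$. The added point changes $Z(y,n)$ by at most $\lambda_0$, and hence changes $X_S$ by at most $2\lambda_0\le\eta/2$. If a nonempty $S$ is bad afterwards, then $X_S>\eta|S|/2$ beforehand. Now apply Lemma 9. $\square$

PROOF OF THEOREM 3. Define $\delta$ by $10^{2K}\Gamma\delta=\varepsilon/4$, and take $\lambda_0^{**}=\bar\lambda(m,\eta,\delta)$ and $\kappa^{**}=\eta/4$. These constants depend only on $m$ and $p$. Since $\Gamma\delta\le1/5$, both (9) and the conclusions of Theorem 1 hold.

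The event that the two populations eventually agree at each site is shift invariant. By Lemma 10, it suffices to show that it has probability at least $1/2$ when $w_0(x_0)\ge a$ and $w'_0(x'_0)\ge a$ for some $x_0,x_0'$.

Let $G_n\in\mathcal F_n$ be the event that $\mathbb Z^d\times[1,n]$ contains no obstacle at $(x_0,0)$ or at $(x'_0,0)$. These events decrease, and by (9) their intersection $G$ has probability at least $1/2$. Put $L=1+\max\{\|x_0\|,\|x_0'\|\}$ and
$$\Delta_n(x)=\mathbb E\big[D_n(x)\mathbf 1_{G_n}\big]\le M,\qquad \Delta_{n,j}(x)=\max_{\|y-x\|\le jR}\Delta_{n-j}(y).$$
Since $G_n\subset G_{n-1}$, Lemma 12 and (12) with $S=\varnothing$ give
$$\mathbb E\big[D_n(x)\mathbf 1_{G_n}\mathbf 1_{\{(x,n)\text{ supported for both}\}}\big]\le(1-\varepsilon)\Delta_{n,1}(x).\tag{13}$$
Next let $1\le j\le n$, and let $S\subset\mathbb Z^d\times(n-j,n]$ be finite. Replace $G_n$ by the larger event $G_{n-j}$, and apply (10) and (12) to the time layers $n,n-1,\dots,n-j+1$ in turn. As $m(1+\kappa)\le5$, this yields
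$$\mathbb E\big[D_n(x)\mathbf 1_{G_n}\mathbf 1_{\{S\text{ bad}\}}\big]\le5^j\delta^{|S|}\Delta_{n,j}(x).\tag{14}$$

Suppose that $n\ge k(\|x\|+L)$. On $G_n$, Lemma 8 shows that either $(x,n)$ is supported for both populations, or some $S\in\mathcal C_\ell(x,n)$ contained in $\mathbb Z^d\times[1,n]$ is bad. Such an $S$ lies in $\mathbb Z^d\times(n-j_\ell,n]$, where $j_\ell=\min\{2K\ell,n\}$. Adding (13) and the bounds (14) for all these sets gives
$$\Delta_n(x)\le(1-\varepsilon)\Delta_{n,1}(x)+\sum_{\ell\ge1}\big(5^{2K}\Gamma\delta\big)^\ell\Delta_{n,j_\ell}(x).\tag{15}$$

Define $\rho>1$ by $\rho^{kR+1}=1+\varepsilon/2$. We claim that
$$\Delta_n(x)\le M\rho^{\,k(\|x\|+L)-n}\qquad\text{for all }x\text{ and }n\ge0.\tag{16}$$
This is trivial when the exponent is nonnegative, and in particular for $n=0$. Otherwise (15) applies. By induction on $n$, each $\Delta_{n,j}(x)$ with $j\ge1$ is at most $(1+\varepsilon/2)^j$ times the right-hand side of (16). The claim follows because
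$$(1-\varepsilon)\Big(1+\frac\varepsilon2\Big)+\sum_{\ell\ge1}\big(10^{2K}\Gamma\delta\big)^\ell\le1-\frac\varepsilon2+\frac\varepsilon2=1.$$

Particle numbers are integers, so (12) with $S=\varnothing$ gives
$$\mathbb P\big[G\cap\{\xi_{n+1}(x)\ne\xi'_{n+1}(x)\}\big]\le\lambda_0^{-1}P\Delta_n(x).$$
By (16) this is summable in $n$. The Borel–Cantelli lemma shows that, almost surely on $G$, the populations eventually agree at every site. $\square$

PROOF OF COROLLARY 4. The chain is Feller because the kernels have finite range. Its laws are tight because $\mathbb E\xi_n(x)\le M/\lambda_0$ for $n\ge1$. Starting from a fertile state, the Cesàro averages of these laws therefore have an invariant limit point. By (2) and Fatou's lemma, it gives positive mass to the open and closed set $\{\xi(0)>0\}$. Removing its atom at the absorbing state $\mathbf 0$ and normalizing, we obtain an invariant law $\nu$ with $\nu(\{\mathbf 0\})=0$.

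Let $(\xi'_n)$ start from $\nu$. It is stationary and survives almost surely. Let $g$ be a bounded function of finitely many coordinates. For any initial state $\xi$ from which survival is almost sure, coupling with $(\xi_n')$ and Theorem 3 give $\mathbb E_\xi\, g(\xi_n)\to\nu(g)$. In particular, this holds for $\nu$-almost every $\xi$.

Now let $\xi_0$ have an arbitrary law. Since $\xi'_j$ has law $\nu$, the Markov property at a fixed time $j$ gives
$$\mathbb E\big[g(\xi'_n)\mathbf 1_{\{\xi_j\ne\mathbf 0\}}\big]\longrightarrow\nu(g)\,\mathbb P[\xi_j\ne\mathbf 0]\qquad(n\to\infty).$$
The events $\{\xi_j\ne\mathbf 0\}$ decrease to the survival event $\Omega_\infty$ of $(\xi_n)$. As $g$ is bounded, the same limit relation holds with $\Omega_\infty$ in their place. On $\Omega_\infty$, Theorem 3 gives $g(\xi_n)=g(\xi'_n)$ for all large $n$, almost surely. Hence
$$\mathbb E\big[g(\xi_n)\mathbf 1_{\Omega_\infty}\big]\longrightarrow\nu(g)\,\mathbb P[\Omega_\infty],$$
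which is the asserted convergence.

Off $\Omega_\infty$ the process is eventually $\mathbf 0$. So every invariant law is a mixture of $\delta_{\mathbf 0}$ and $\nu$, and these are the two extremal ones. Finally, each translate of $\nu$ is invariant and has no atom at $\mathbf 0$, so it equals $\nu$. $\square$
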